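\documentclass[preprint,pre]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Sharp bounds on the coefficient of performance at maximum $\chi$-criterion for Feynman ratchets with an arbitrary distribution of tooth sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\chi$-criterion of a refrigerator is its cooling rate multiplied by its coefficient of performance (COP). It is maximized here for an ensemble of Feynman ratchets with geometrically similar teeth of arbitrarily distributed size. For every distribution and every pair of bath temperatures, the optimal COP is proved to differ from $\sqrt{1+\varepsilon_C}-1$ by less than $1/12$, where $\varepsilon_C$ is the Carnot COP. The constant $1/12$ cannot be reduced. The single ratchet gives the largest optimal COP of all ensembles. It is solved exactly, and its known interpolation formula is replaced by two-sided bounds with the best constants. A sharp lower bound is also obtained when the Arrhenius law is replaced by an arbitrary rate law. Finally, a necessary and sufficient condition for the asymptotic value $\sqrt{\varepsilon_C}$ is derived for tight-coupling refrigerators.
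\end{abstract}
\maketitle

\section{Introduction}

A central question of finite-time thermodynamics is how far the optimal performance of a heat device is independent of its construction. For heat engines the question goes back to Curzon and Ahlborn~\cite{CA}. It has led to universal coefficients of the efficiency at maximum power near equilibrium~\cite{VdB,ELV}, to necessary and sufficient conditions for those coefficients~\cite{ST15,Izumida26}, and to bounds at finite temperature difference~\cite{EKLV}.

For refrigerators, a standard target is $\chi=\varepsilon\dot Q_c$, where $\varepsilon$ is the coefficient of performance (COP) and $\dot Q_c$ is the cooling rate. For endoreversible~\cite{YC} and symmetric low-dissipation~\cite{deTomas} refrigerators, the COP $\varepsilon_*$ at maximum $\chi$ equals $\varepsilon_{CY}\equiv\sqrt{1+\varepsilon_C}-1$, with $\varepsilon_C=T_c/(T_h-T_c)$. The leading term $\sqrt{\varepsilon_C}$ is shared by symmetric tight-coupling refrigerators in linear response~\cite{ST13}. Less is known at finite temperature difference. Low-dissipation and minimally nonlinear models obey $0\le\varepsilon_*\le(\sqrt{9+8\varepsilon_C}-3)/2$~\cite{Wang,Izumida13}, an interval whose width diverges with $\varepsilon_C$. Allahverdyan \emph{et al.}~\cite{AHM} found $\varepsilon_*>\varepsilon_{CY}$ for a quantum refrigerator, on the evidence of a near-equilibrium expansion and numerical checks. Values close to $\varepsilon_{CY}$ have also been found numerically in other quantum models~\cite{Yuan,SPJ}.

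Sheng, Yang and Tu~\cite{SYT} maximized $\chi$ for the Feynman ratchet~\cite{Feynman} over the barrier height and the load. They obtained a transcendental equation for the optimal COP, which we call $\varepsilon_F$, and approximated its root by $\sqrt{\varepsilon_C+0.954^2}-0.954$ with a numerically estimated error. They also gave two sufficient conditions for the $\sqrt{\varepsilon_C}$ law. Thomas and Johal~\cite{TJ} then averaged $\chi$ over the energy scale of the ratchet and optimized the COP alone. Their result depends on the distribution: a wide Jeffreys distribution gives $\varepsilon_{CY}$, whereas a wide uniform one gives asymptotically $\sqrt{3\varepsilon_C/2}$.

In this work we show that this dependence almost disappears when both parameters are optimized. For every distribution of tooth sizes and all $T_c<T_h$, we prove
\begin{equation}
\varepsilon_{CY}-\frac1{12}<\varepsilon_*\le\varepsilon_F<\varepsilon_{CY}+\frac1{12},
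\label{main}
\end{equation}
with $\varepsilon_F-\varepsilon_{CY}\to1/12$ as $\varepsilon_C\to\infty$. First, we reduce the optimization to two identities valid for any smooth rate law, solve the single ratchet, and find the best constants in its interpolation formula. Second, we prove Eq.~(\ref{main}) and show that unimodal distributions fill exactly the interval $(\varepsilon_{CY},\varepsilon_F)$. On the way we obtain a sharp lower bound for arbitrary rate laws, and we prove and strengthen the inequality of Ref.~\cite{AHM}. Finally, we give a necessary and sufficient condition for the $\sqrt{\varepsilon_C}$ law. Several steps use inequalities between means, which Johal has applied to optimal efficiencies in other settings~\cite{Johal}.

\section{Ensemble of Feynman ratchets as a refrigerator}

We start from the model of Ref.~\cite{SYT}, with Boltzmann's constant equal to $1$. A load $z$ pulls a particle along a periodic potential of period $\theta$, whose barriers have height $E$ and lie at distance $\theta_c$ from the preceding wells. A forward step takes the heat $q=E-z\theta_c$ from the cold bath, consumes the work $w=z\theta$, and delivers $q+w$ to the hot bath. The forward and backward rates are a common bare rate times $e^{-a}$ and $e^{-b}$, where
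\begin{equation}
a=q/T_c,\qquad b=(q+w)/T_h .
\end{equation}
Varying $E$ and $z$ is equivalent to varying $a$ and $b$, and the device refrigerates when $0<a<b$.

Now let independent ratchets work under the same load and between the same baths. The $i$th ratchet has bare rate $k_i$, and its teeth are magnified by a factor $\lambda_i$. Its parameters are thus $\lambda_iE$, $\lambda_i\theta$ and $\lambda_i\theta_c$, and its heat and work per step are $\lambda_iq$ and $\lambda_iw$. The total cooling rate and power input are $\dot Q_c=qr$ and $\dot W=wr$, with
\begin{gather}
r=k_0[f(a)-f(b)],\label{current}\\
f(x)=\int_0^\infty e^{-\lambda x}\,d\mu(\lambda).\label{ensemble}
\end{gather}
Here $k_0=\sum_i\lambda_ik_i$, and $\mu$ gives the weight $\lambda_ik_i/k_0$ to $\lambda_i$. By an \emph{ensemble} we mean any probability measure $\mu$ on $(0,\infty)$ with $\int d\mu/\lambda<\infty$. This condition says that the total bare rate is finite. A point mass describes the single ratchet.

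We will also consider Eq.~(\ref{current}) with a general non-increasing function $f$, which we call the \emph{rate law}.

\section{COP at maximum $\chi$-criterion}

This section derives the optimality conditions for a general rate law and solves them for the single ratchet. Throughout, $\varepsilon_*$ is the COP at any global maximum of $\chi$ over $0<a<b$ with $\chi>0$. The maximum need not be unique.

\subsection{Maximization for a general rate law}

Put $\tau=T_c/T_h$, $\eta=1-\tau=1/(1+\varepsilon_C)$ and $\rho=b/a=1+u$. Then
\begin{equation}
\varepsilon=\frac qw=\frac{\tau}{u+\eta},\qquad
\varepsilon_{CY}=\frac{\tau}{\sqrt\eta+\eta}=\frac{1-\sqrt\eta}{\sqrt\eta},
\label{cop}
\end{equation}
so that
\begin{equation}
\varepsilon-\varepsilon_{CY}=\varepsilon_{CY}\,\frac{\sqrt\eta-u}{u+\eta}.
\label{diff}
\end{equation}
The target function is $\chi=k_0T_c\tau X$, where
\begin{equation}
X(a,b)=\frac{f(a)-f(b)}{D(a,b)},\qquad D(a,b)=\frac{b-\tau a}{a^2}.
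\end{equation}
For continuously differentiable $f$ we define
\begin{equation}
g=-f',\qquad \bar g=\frac{f(a)-f(b)}{b-a},\qquad C(x)=x^2g(x),\qquad \bar C=ab\,\bar g .
\end{equation}
On the interval $[a,b]$, $\bar g$ is the uniform mean of $g$, and $\bar C$ is the mean of $C$ with weight $dx/x^2$.

A global maximum exists whenever $C$ is positive and tends to zero at $0$ and $\infty$. Indeed, $X=\bar C\,u/[(1+u)(u+\eta)]$. This tends to zero uniformly in $a$ as $u\to0$ or $\infty$. It also tends to zero as $a\to0$ or $\infty$ with $u$ in a compact set. For an ensemble,
\begin{equation}
C(x)=\int(\lambda x)^2e^{-\lambda x}\,\frac{d\mu(\lambda)}{\lambda},
\label{Cens}
\end{equation}
which has the required limits by dominated convergence.

Let $X_*$ be the maximum value. The function $f(a)-f(b)-X_*D(a,b)$ is nonpositive and vanishes at a maximizer. Setting its first derivatives to zero gives $g(a)=X_*(1+2u+\eta)/a^2$ and $g(b)=X_*/a^2$. Since $\bar g=X_*(u+\eta)/(ua^2)$, we obtain
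\begin{equation}
\frac{g(a)}{\bar g}=A(u)\equiv\frac{u(1+2u+\eta)}{u+\eta},\qquad
\frac{g(b)}{\bar g}=B(u)\equiv\frac{u}{u+\eta}.
\label{AB}
\end{equation}
The functions $A$ and $B$ do not depend on the rate law, and both increase strictly with $u$. Therefore, comparing $\bar g$ with a mean of the two end values $g(a)$ and $g(b)$ yields a bound on $\varepsilon_*$.

\subsection{Exact solution for a single ratchet}

Consider the logarithmic mean
\begin{equation}
\Lambda(A,B)=\int_0^1A^{1-v}B^v\,dv=\frac{A-B}{\ln(A/B)}.
\label{logmean}
\end{equation}
For exponential $g$ we have $\bar g=\Lambda(g(a),g(b))$, so Eq.~(\ref{AB}) gives
\begin{equation}
\Lambda(A(u),B(u))=1.
\label{Feq}
\end{equation}
The left side increases strictly with $u$, from $0$ to $\infty$. Thus Eq.~(\ref{Feq}) has exactly one root, which determines $\varepsilon_F$. Written in terms of $\varepsilon$, it is the transcendental equation of Ref.~\cite{SYT}.

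Take $\xi=2u+\eta$ as a parameter. Then $A=(1+\xi)B$, and Eq.~(\ref{Feq}) becomes $B=\ln(1+\xi)/\xi$. Let $y=1-B=\eta/(u+\eta)=\varepsilon_F/\varepsilon_C$. These definitions give $u+\eta=\xi/(2-y)$ and $\eta=\xi y/(2-y)$. Equation~(\ref{cop}) then yields the exact solution
\begin{equation}
\varepsilon_F=\frac{2-(1+\xi)y}{\xi},\qquad
\varepsilon_C=\frac{\varepsilon_F}{y},\qquad
y=1-\frac{\ln(1+\xi)}{\xi}.
\label{param}
\end{equation}
Both $y$ and $(1+\xi)y/\xi=\int_0^1v(1+\xi)(1+v\xi)^{-1}dv$ increase with $\xi$. Hence $\varepsilon_F$ and $\varepsilon_C$ decrease strictly from $\infty$ to $0$ as $\xi$ runs over $(0,\xi_0)$. Here $\xi_0\approx2.8145$ is the root of $(1+\xi)y=2$.

\subsection{Best constants in the interpolation formula}

Define $\alpha=(1/y-\varepsilon_F)/2$, so that $\varepsilon_F=\sqrt{\varepsilon_C+\alpha^2}-\alpha$ holds exactly. We show that $\alpha$ increases strictly with $\xi$. With $t=\ln(1+\xi)$, Eq.~(\ref{param}) gives
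\begin{gather}
2\alpha=\frac{\xi}{\xi-t}-\frac2\xi+\frac{(1+\xi)(\xi-t)}{\xi^2},\\
2\frac{d\alpha}{d\xi}=\frac{(2+\xi)t}{\xi^3}-\frac{(1+\xi)t-\xi}{(1+\xi)(\xi-t)^2}
=\frac{N(t)}{\xi^3(1+\xi)(\xi-t)^2},
\end{gather}
where
\begin{equation}
N(t)=e^{4t}-(4-2t+2t^2)e^{3t}+(6-4t+t^3)e^{2t}-(4-2t-2t^2-t^3)e^t+1.
\end{equation}
We have $N(t)=\sum_{n\ge1}N_nt^n/n!$, with
\begin{align}
N_n={}&4^n-2\cdot3^{n-2}(n^2-4n+18)\nonumber\\
&+2^{n-3}(n^3-3n^2-14n+48)+(n^3-n^2+2n-4).
\end{align}
Substitution gives $N_1=\dots=N_6=0$, $N_7=70$, $N_8=1288$ and $N_9=13356$. For $n\ge10$ the second line is positive. The first line is positive at $n=10$, where it equals $1048576-1023516$. It stays positive because $n^2-4n+18$ grows by a factor smaller than $4/3$ at each step, which is equivalent to $n^2-10n+27>0$. Thus $N(t)>0$ for $t>0$, as required.

For small $\xi$, we find $1/y=2/\xi+4/3-\xi/9+O(\xi^2)$ and $\varepsilon_F=2/\xi-1/2-\xi/6+O(\xi^2)$. Hence $\alpha=11/12+\xi/36+O(\xi^2)$. At the other end, $\alpha$ tends to $\alpha_0=(1+\xi_0)/4\approx0.9536$. Since $\sqrt{\varepsilon_C+\alpha^2}-\alpha$ decreases with $\alpha$, we conclude that for all $\varepsilon_C>0$
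\begin{equation}
\sqrt{\varepsilon_C+\alpha_0^2}-\alpha_0<\varepsilon_F<\sqrt{\varepsilon_C+\left(\frac{11}{12}\right)^2}-\frac{11}{12},
\label{twosided}
\end{equation}
and neither constant can be improved. In particular, the interpolation formula of Ref.~\cite{SYT} is a strict lower bound. The same expansions give $\xi=2/\sqrt{\varepsilon_C}+O(1/\varepsilon_C)$ and
\begin{equation}
\varepsilon_F=\sqrt{\varepsilon_C}-\frac{11}{12}+\frac{35}{96\sqrt{\varepsilon_C}}+O(1/\varepsilon_C).
\label{series}
\end{equation}
Equations~(\ref{twosided}) and (\ref{series}) imply
\begin{equation}
0<\varepsilon_F-\varepsilon_{CY}<\frac1{12},\qquad
\lim_{\varepsilon_C\to\infty}(\varepsilon_F-\varepsilon_{CY})=\frac1{12}.
\label{gap}
\end{equation}

\section{Bounds at arbitrary temperature difference}

We now prove the first two inequalities in Eq.~(\ref{main}). We then determine the exact range of $\varepsilon_*$ for unimodal ensembles.

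\subsection{Single ratchet as the upper bound}

Suppose that $\ln g$ is convex. Then $g((1-v)a+vb)\le g(a)^{1-v}g(b)^v$ for $0\le v\le1$. Integration over $v$ gives the known inequality $\bar g\le\Lambda(g(a),g(b))$~\cite{Gill}. By Eq.~(\ref{AB}), $\Lambda(A,B)\ge1$ at a maximizer, so $u$ is at least the root of Eq.~(\ref{Feq}). Each inequality is reversed if $\ln g$ is concave. Therefore
\begin{equation}
\varepsilon_*\le\varepsilon_F\ \text{ if $\ln g$ is convex},\qquad
\varepsilon_*\ge\varepsilon_F\ \text{ if $\ln g$ is concave},
\label{compare}
\end{equation}
with strict inequality when the convexity or concavity is strict.

For an ensemble, $(\ln g)''(x)$ is the variance of $\lambda$ under the normalized weight $\lambda e^{-\lambda x}d\mu(\lambda)$. This variance is positive unless $\mu$ is a point mass. Thus every ensemble has $\varepsilon_*\le\varepsilon_F$, with equality if and only if all teeth have the same size.

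The other half of Eq.~(\ref{compare}) applies to the refrigerator of Ref.~\cite{AHM}, which swaps the states of two $n$-level systems with $(n-1)$-fold degenerate upper levels. Its target function is proportional to $X$ with $f(x)=[1+e^x/(n-1)]^{-1}$. Here $g=f(1-f)$ and $(\ln g)''=-2g<0$. Hence $\varepsilon_*>\varepsilon_F>\varepsilon_{CY}$ for all $n\ge2$ and all temperatures. This proves and strengthens the inequality that was checked numerically there.

\subsection{Lower bound for an arbitrary rate law}

Here $f$ need not be differentiable or even continuous. Let $(a,b)$ be a global maximizer, and let $m=\sigma a$ with $1<\sigma<\rho$. We have $f(a)-f(m)\le X_*D(a,m)$ and $f(m)-f(b)\le X_*D(m,b)$, and the two left sides add up to $X_*D(a,b)$. It follows that
\begin{equation}
a[D(a,m)+D(m,b)-D(a,b)]=\frac\eta\sigma-(\rho-\sigma)\left(1-\frac1{\sigma^2}\right)
\label{triangle}
\end{equation}
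is nonnegative. Equivalently, $\rho\le\sigma+\eta\sigma/(\sigma^2-1)$, which also holds trivially for $\sigma\ge\rho$. Thus
\begin{equation}
\varepsilon_*\ge\varepsilon_-\equiv\frac{\tau}{\rho_+-\tau},\qquad
\rho_+=\min_{\sigma>1}\left[\sigma+\frac{\eta}{2(\sigma-1)}+\frac{\eta}{2(\sigma+1)}\right].
\label{lower}
\end{equation}
The first two terms in the bracket have minimum $1+\sqrt{2\eta}$, and the third lies between $0$ and $\eta/4$. Hence $\varepsilon_-/\sqrt{\varepsilon_C}\to1/\sqrt2$ as $\varepsilon_C\to\infty$. Moreover, at all temperatures
\begin{equation}
u<\sqrt{2\eta}+\frac\eta4,\qquad \varepsilon_*>\frac{\varepsilon_{CY}}{\sqrt2},
\label{crude}
\end{equation}
where the second inequality uses Eq.~(\ref{cop}) and $5/4<\sqrt2$.

The bound (\ref{lower}) is sharp at every temperature. To see this, fix $1<R<\rho_+$. By Eq.~(\ref{triangle}),
\begin{equation}
D(a,b)<D(a,m)+D(m,b)\quad\text{for }1\le a\le m\le b\le R.
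\label{strict}
\end{equation}
Let $f(x)=D(1,R)$ for $x\le1$, let $f(x)=0$ for $x\ge R$, and put
\begin{equation}
f(x)=\tfrac12[D(1,R)-D(1,x)+D(x,R)]\quad\text{for }1<x<R.
\end{equation}
For $a\le b$, $D(a,b)$ is positive, decreases strictly with $a$ and increases strictly with $b$. Hence $f$ is non-increasing. For $1<a<b<R$,
\begin{equation}
2[f(a)-f(b)]=[D(1,b)-D(1,a)]+[D(a,R)-D(b,R)],
\end{equation}
and each bracket on the right is smaller than $D(a,b)$ by Eq.~(\ref{strict}). If $a=1$ the first bracket is replaced by $D(a,b)$, and if $b=R$ the second one is. Thus $X<1$ for $1\le a<b\le R$, except that $X(1,R)=1$. Extending an interval beyond $[1,R]$ increases $D$ without changing $f(a)-f(b)$. So $(1,R)$ is the unique maximizer, and every value in $(\varepsilon_-,\varepsilon_C)$ is the optimal COP of some rate law.

\subsection{Lower bound for an arbitrary ensemble}

For an ensemble, $g''''\ge0$. We use the Euler--Maclaurin identity
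\begin{equation}
\bar g=\frac{g(a)+g(b)}2-\frac{b-a}{12}[g'(b)-g'(a)]
+\int_a^b\frac{(x-a)^2(b-x)^2}{24(b-a)}\,g''''(x)\,dx.
\label{EM}
\end{equation}
At a maximizer, the second derivative of $f(a+s)-f(b+s)-X_*D(a+s,b+s)$ at $s=0$ is nonpositive. Since $X_*=a^2B\bar g$, this gives
\begin{equation}
g'(b)-g'(a)\le X_*\frac{6u+2\eta}{a^3}=B\bar g\,\frac{6u+2\eta}{a}.
\end{equation}
Inserting this into Eq.~(\ref{EM}) and dropping the nonnegative integral, we find $1\ge(A+B)/2-uB(3u+\eta)/6$. After multiplication by $u/B$, this becomes
\begin{equation}
(u^2-\eta)\left(1-\frac u2\right)\le\frac{u^2\eta}{6}.
\label{key}
\end{equation}

If $u\le\sqrt\eta$, then $\varepsilon_*\ge\varepsilon_{CY}$ by Eq.~(\ref{diff}). If $\sqrt\eta\ge4/5$, then $\varepsilon_{CY}\le1/4$, and Eq.~(\ref{crude}) gives $\varepsilon_{CY}-\varepsilon_*<(1-1/\sqrt2)/4<1/12$.

In the remaining case, $u>\sqrt\eta$ and $\sqrt\eta<4/5$. Equation~(\ref{crude}) gives $u<4/3$, so Eq.~(\ref{key}) implies $1-\eta/u^2<\eta/2<8/25$. Hence $\sqrt\eta/u>4/5$, and
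\begin{equation}
1-\frac{\sqrt\eta}{u}=\frac{1-\eta/u^2}{1+\sqrt\eta/u}<\frac{5\eta}{18}.
\end{equation}
Equation~(\ref{diff}) now yields
\begin{equation}
\varepsilon_{CY}-\varepsilon_*<\frac{5\eta}{18}\,\varepsilon_{CY}
=\frac5{18}\sqrt\eta\,(1-\sqrt\eta)\le\frac5{72}<\frac1{12}.
\label{deficit}
\end{equation}
Together with Eqs.~(\ref{gap}) and (\ref{compare}), this completes the proof of Eq.~(\ref{main}).

\subsection{Exact range for unimodal ensembles}

In terms of $C$, Eq.~(\ref{AB}) reads
\begin{equation}
\frac{C(a)}{\bar C}=\frac A\rho=1-\frac\delta\rho,\qquad
\frac{C(b)}{\bar C}=\rho B=1-\delta,\qquad
\delta\equiv\frac{\eta-u^2}{u+\eta}.
\label{delta}
\end{equation}
By Eq.~(\ref{diff}), $\delta$ has the sign of $\varepsilon_*-\varepsilon_{CY}$. Suppose that $C$ is unimodal, that is, non-decreasing up to some point and non-increasing beyond it. Then $C\ge\min\{C(a),C(b)\}$ on $[a,b]$. The two end values cannot both exceed the mean $\bar C$, so $\delta\ge0$. If $\delta=0$, then $C\ge\bar C$ on $[a,b]$, which forces $C$ to be constant there. Thus every smooth rate law with unimodal $C$ has $\varepsilon_*\ge\varepsilon_{CY}$, with equality only if $C$ is constant on $[a,b]$.

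Now let the ensemble have a unimodal density $p(\lambda)$. Equation~(\ref{Cens}) is then a convolution,
\begin{equation}
C(e^s)=\int K(s-s')\,p(e^{-s'})\,ds',\qquad K(s)=\exp(2s-e^s).
\end{equation}
Here $K$ is a log-concave probability density, and $p(e^{-s'})$ is unimodal and integrable. Ibragimov's theorem states that the convolution of a log-concave density with a unimodal density is unimodal~\cite{Ibragimov}. Hence $C$ is unimodal. It is also analytic and nonconstant, so it is not constant on any interval. Using Eq.~(\ref{compare}) for the upper bound, we obtain
\begin{equation}
\varepsilon_{CY}<\varepsilon_*<\varepsilon_F.
\label{range}
\end{equation}

Every value in this interval occurs. Take $p(\lambda)\propto\lambda^{k-1}e^{-k\lambda}$ with $k>1$, for which $g(x)=(1+x/k)^{-k-1}$. With $\gamma=1/(k+1)\in(0,1/2)$, the function $g^{-\gamma}$ is affine. Equation~(\ref{AB}) then shows that a maximizer satisfies
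\begin{equation}
M_\gamma(u)\equiv\int_0^1\left[(1-v)A^{-\gamma}+vB^{-\gamma}\right]^{-1/\gamma}dv=1.
\end{equation}
This equation has only one root, because $M_\gamma$ increases strictly with $u$. Fix the value of $u$ that corresponds to a given $\varepsilon\in(\varepsilon_{CY},\varepsilon_F)$. As $\gamma\to0$, $M_\gamma\to\Lambda(A,B)>1$. As $\gamma\to1/2$, $M_\gamma\to\sqrt{AB}=\sqrt{(1-\delta)(1-\delta/\rho)}<1$. By continuity, some $\gamma\in(0,1/2)$ gives $M_\gamma(u)=1$, and that ensemble has $\varepsilon_*=\varepsilon$.

\section{Necessary and sufficient condition of the universality}

Equation~(\ref{main}) implies $\varepsilon_*/\sqrt{\varepsilon_C}\to1$ uniformly over all ensembles. To identify the property responsible for this limit, we consider a general tight-coupling refrigerator. It has $\dot Q_c=qr$ and $\dot W=wr$, with
\begin{equation}
r=k_0J(a,b),\qquad J(a,b)=(b-a)L(a,b),
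\end{equation}
where $L$ is a fixed positive function, twice continuously differentiable on $0<a\le b$. The target is now $X=a^2L\,u/(u+\eta)$.

We assume that maximizers exist and tend to a point $(a_0,a_0)$, with $0<a_0<\infty$, as $\varepsilon_C\to\infty$. Note that $X\le a^2L$ and $\sup X\to\sup a^2L$. The convergence is therefore automatic if every maximizing sequence of $a^2L$ tends to $(a_0,a_0)$. For the current (\ref{current}) we have $a^2L=\bar C/\rho$, so it suffices that $C$ vanish at $0$ and $\infty$ and have a unique global maximum.

\subsection{Leading term}

Let subscripts denote partial derivatives. The conditions $X_b=0$ and $aX_a+bX_b=0$ give
\begin{equation}
-\frac{aL_b}{L}=\frac{\eta}{u(u+\eta)}=\frac{\varepsilon_*^2(1+\varepsilon_C)}{\varepsilon_C(\varepsilon_C-\varepsilon_*)},
\qquad aL_a+bL_b=-2L.
\label{general}
\end{equation}
The quantity $-aL_b/L$ converges. The first relation therefore implies $\varepsilon_*=O(\sqrt{\varepsilon_C})$, and then $\varepsilon_*^2/\varepsilon_C\to-a_0L_b/L$. The second relation tends to $L_a+L_b=-2L/a_0$. On the diagonal, $J_b=L$ and $J_{ab}=L_a-L_b$. Combining these facts, we arrive at
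\begin{equation}
\lim_{\varepsilon_C\to\infty}\frac{\varepsilon_*^2}{\varepsilon_C}
=1+\frac{a_0J_{ab}(a_0,a_0)}{2J_b(a_0,a_0)}.
\label{iff}
\end{equation}
Thus $\varepsilon_*/\sqrt{\varepsilon_C}\to1$ if and only if $J_{ab}(a_0,a_0)=0$. This is a refrigerator counterpart, for two optimized parameters, of the conditions for engines in Refs.~\cite{ST15,Izumida26}. It holds for every left-right symmetric current, $J(a,b)=-J(b,a)$. The Feynman ratchet has $J_{ab}\equiv0$ for any barrier position, and its limit point $a_0=2$ corresponds to the condition $E/T\to2$ of Ref.~\cite{SYT}.

A small change in the model can violate the condition. Treat the barrier top as a state, which the particle enters at rates $k_ce^{-a}$ and $k_he^{-b}$ and leaves at rates $k_c$ and $k_h$ on the cold and hot sides. With $s=k_c/(k_c+k_h)$, the steady current is proportional to
\begin{equation}
J=\frac{e^{-a}-e^{-b}}{1+se^{-a}+(1-s)e^{-b}}.
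\end{equation}
Put $h=(b-a)/2$. The denominator is at least $(1+e^{-a})(1+e^{-2h})/2$. Hence $a^2L\le[a^2/(1+e^a)]\tanh(h)/h$, with equality at $h=0$. Our assumption therefore holds, with $a_0=2(1+e^{-a_0})\approx2.22$. Equation~(\ref{iff}) gives $\varepsilon_*^2/\varepsilon_C\to1+(2s-1)e^{-a_0}$, so this ratchet obeys the $\sqrt{\varepsilon_C}$ law only when $k_c=k_h$.

\subsection{Constant term}

Return to the current (\ref{current}), with $f$ three times continuously differentiable. The second relation in Eq.~(\ref{general}) gives $C'(a_0)=0$. Since $\bar C$ is the uniform mean of $C$ in the variable $1/x$, Eq.~(\ref{delta}) and the error formula of the trapezoidal rule give
\begin{equation}
\frac{\delta\bar C}{2}\left(1+\frac1\rho\right)=\bar C-\frac{C(a)+C(b)}2
=-\frac{u^2}{12b^2}\,\frac{d^2C}{d(1/x)^2},
\end{equation}
with the derivative taken at some point of $[a,b]$. Hence $\delta/u^2\to\kappa/12$, where $\kappa=-a_0^2C''(a_0)/C(a_0)$. Since $u\to0$, the relation $\eta-u^2=\delta(u+\eta)$ then implies $u/\sqrt\eta\to1$. By Eq.~(\ref{diff}),
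\begin{equation}
\varepsilon_*-\varepsilon_{CY}=\frac{\varepsilon_{CY}\,\delta}{\sqrt\eta+u}\longrightarrow\frac{\kappa}{24}.
\end{equation}
For the single ratchet, $C=x^2e^{-x}$ and $\kappa=2$, which accounts for the constant $1/12$. For the model of Ref.~\cite{AHM}, $\kappa=a_0^2/2$, which reproduces the constant term of the expansion found there.

\section{Conclusion and discussion}

We have proved that $|\varepsilon_*-\varepsilon_{CY}|<1/12$ for every ensemble of Feynman ratchets and every temperature difference, and that $1/12$ is the smallest constant with this property. The universality of Ref.~\cite{SYT}, which concerned the leading asymptotic term of one ratchet, thereby becomes a uniform bound. The single ratchet is the extreme member of the family and obeys the optimal bounds (\ref{twosided}). Unimodal ensembles fill exactly the interval (\ref{range}). For an arbitrary rate law the sharp lower bound is Eq.~(\ref{lower}), and for a general tight-coupling current Eq.~(\ref{iff}) decides whether the $\sqrt{\varepsilon_C}$ law holds.

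The optimality of $1/12$ comes from the upper side of Eq.~(\ref{main}). We have not determined the best lower bound for ensembles that are not unimodal, although Eq.~(\ref{deficit}) shows that any deficit below $\varepsilon_{CY}$ is $O(\varepsilon_C^{-1/2})$. All results rely on tight coupling. They do not cover heat leakage through the kinetic energy, or ensembles whose members have different ratios $q/w$.

\end{document}
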